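# The Addition Theorem and the Bridge Theorem for locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that topological entropy is additive for every continuous endomorphism of every locally compact group. The proof also covers actions of a large class of amenable groups and monoids. We prove that the topological entropy of every continuous endomorphism of a locally compact abelian group equals the algebraic entropy of its Pontryagin dual. Consequently, algebraic entropy is additive on all locally compact abelian groups. We also obtain a formula that reduces topological entropy on an arbitrary locally compact group to compact groups, eigenvalues and Willis's scale. Finally, we disprove the conjecture that algebraic entropy is additive on locally finite groups.

## 1. Introduction

All groups are Hausdorff, and LCA means locally compact abelian. Let $G$ be a locally compact group with right Haar measure $\mu=\mu_G$, and let $\mathcal N(G)$ be the set of compact neighbourhoods of the identity. The topological and algebraic entropies of a continuous endomorphism $\phi$ are

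$$h_{top}(\phi)=\sup_{U\in\mathcal N(G)}\limsup_{n}-\tfrac1n\log\mu\big(U\cap\phi^{-1}U\cap\dots\cap\phi^{-n+1}U\big),$$

$$h_{alg}(\phi)=\sup_{U\in\mathcal N(G)}\limsup_{n}\tfrac1n\log\mu\big(U\,\phi(U)\cdots\phi^{n-1}(U)\big).$$

A subgroup $H$ is *invariant* if $\phi(H)\subseteq H$. The *Addition Theorem* for an entropy $h$ is the identity
$$h(\phi)=h(\phi|_H)+h(\phi_{G/H})$$
for closed invariant normal subgroups $H$. The *Bridge Theorem* is the identity $h_{top}(\phi)=h_{alg}(\widehat\phi)$ for LCA groups.

### Previous results

**Addition for $h_{top}$.** The compact case goes back to Yuzvinski [Y] and Bowen [B]. Li [L] extended it to actions of countable amenable groups on compact metrizable groups; see [DGV] for monoids. Giordano Bruno and Virili [GV] proved it for totally disconnected groups when $\phi(H)=H$ and $\ker\phi\subseteq H$. Further abelian cases are in [DGR]. The general problem was open even for LCA groups ([DSV, Question 4.3], [GV, Question 1.1], [DGR]).

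**The Bridge Theorem.** It was known for compact groups (Weiss [We], Peters [P1], Dikranjan and Giordano Bruno [DG1]) and for totally disconnected LCA groups [DG2, G]. For automorphisms it was stated by Peters [P2], with gaps noted in [DSV], and it follows from work of Virili [V]. The general case is posed in [DG2] and in the closing questions of [DG4, §7].

**Addition for $h_{alg}$.** It was known for discrete abelian groups [DGSZ, DG3] and open for LCA groups [GST, Problem 1.3]. It fails for some metabelian groups of exponential growth [GSp]. Giordano Bruno, Shlossberg and Toller conjectured that it holds for all locally finite groups [GST, Conjecture 7.3]. It holds for locally finite groups with suitable permutable finite subgroups [GSa]. Shlossberg [S] recently proved it for all nilpotent groups.

### New results

**Theorem A.** *Let $\phi$ be a continuous endomorphism of a locally compact group $G$, and let $H$ be a closed invariant normal subgroup. Then*
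$$h_{top}(\phi)=h_{top}(\phi|_H)+h_{top}(\phi_{G/H}).$$

This is a special case of Theorem 2.1, which allows non-normal subgroups. That theorem also applies to actions of $\mathbb N^d$ and of every finitely generated amenable group that is not virtually cyclic.

**Theorem B.** *Every continuous endomorphism $\phi$ of an LCA group satisfies $h_{top}(\phi)=h_{alg}(\widehat\phi)$. The Addition Theorem for $h_{alg}$ holds for all continuous endomorphisms of LCA groups.*

The first assertion follows from an estimate that is uniform over all finite families of endomorphisms (Theorem 3.1). It therefore extends to arbitrary monoid actions.

For the next statement, let $G_0$ be the identity component of $G$, and let $K$ be the largest compact normal subgroup of $G_0$. Let $M$ be the closed subgroup generated by $\bigcup_{n\ge0}\phi^n(K)$, and let $\psi$ be the endomorphism induced on $G/G_0$. Following Willis [Wi], the *scale* $s(\psi)$ is the minimum of $[\psi(U):U\cap\psi(U)]$ over compact open subgroups $U$. The intersection of the minimizing subgroups is a compact invariant subgroup, denoted $\operatorname{nub}(\psi)$.

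**Theorem C.** *Let $\phi$ be a continuous endomorphism of a locally compact group $G$. Then $M$ is compact, and $\phi$ induces a smooth self-map of the manifold $G_0/M$. Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of its derivative at the base point. Then*
$$h_{top}(\phi)=h_{top}(\phi|_M)+\sum_{|\lambda_i|>1}\log|\lambda_i|+h_{top}(\psi|_{\operatorname{nub}(\psi)})+\log s(\psi).$$

The last result disproves the conjecture of [GST]. It also shows that, among locally finite groups, Shlossberg's theorem extends neither to metabelian nor to locally nilpotent groups.

**Theorem D.** *In each of the following cases there are a countable locally finite group $G$, an automorphism $\phi$ and a normal subgroup $H=\phi(H)$ such that $h_{alg}(\phi)=\infty$.*

1. *$G$ is metabelian of exponent $6$, $h_{alg}(\phi|_H)=\log3$, and $h_{alg}(\phi_{G/H})=\log2$.*
2. *$G$ is a $p$-group for a prescribed prime $p$, $h_{alg}(\phi|_H)=0$, and $h_{alg}(\phi_{G/H})=\log p$.*

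The proof of Theorem A draws on Bowen's fibre argument [B], on the principle that pseudo-orbits compute entropy (Misiurewicz [M], Barge and Swanson [BS]), and on Ornstein–Weiss quasi-tilings [OW]. The use of positive definite functions for the Bridge Theorem originates with Peters [P1, P2] and also appears in [V].

## 2. The Addition Theorem

### 2.1. The general statement

Let $S$ be a cancellative monoid generated by a finite set $\Sigma$, and let $S^\times$ be its group of units. By cancellation, every factor of a unit is a unit.

A *path* is a sequence $g_0,\dots,g_k$ in $S$ with $g_i\in\Sigma g_{i-1}$. A finite set $F\ni1$ is *rooted* if every element of $F$ is reached from $1$ by a path inside $F$. A *rooted Følner sequence* is a sequence of rooted sets $F_n$ such that $|sF_n\setminus F_n|=o(|F_n|)$ for every $s\in S$.

The boxes $\{0,\dots,n-1\}^d$ form such a sequence in $\mathbb N^d$. Every finitely generated amenable group has one when $\Sigma$ is symmetric. Indeed, $\sum_{\sigma\in\Sigma}|\sigma F\setminus F|$ is additive over the connected components of $F$. So we may replace each Følner set by its best component and right-translate that component to contain $1$.

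Let $S$ act on the left on a locally compact group $G$ by continuous endomorphisms. Let $H$ be a closed subgroup with $s(H)\subseteq H$ for all $s\in S$. For finite $F\ni1$ and $U\in\mathcal N(G)$, put
$$C_F(U)=\{x\in G: s(x)\in U\text{ for all } s\in F\},$$
$$C_F(U;H)=\{x\in U: s(x)\in UH\text{ for all } s\in F\}.$$
Both sets belong to $\mathcal N(G)$. For a sequence $\mathbf F=(F_n)$, define
$$h_{\mathbf F}(G)=\sup_U\limsup_n\frac{-\log\mu(C_{F_n}(U))}{|F_n|},\qquad 
h_{\mathbf F}(G/H)=\sup_U\limsup_n\frac{-\log\mu(C_{F_n}(U;H))}{|F_n|}.$$
Define $\underline h_{\mathbf F}(G)$ by replacing $\limsup$ with $\liminf$. Left and right Haar measures are comparable on compact sets, so either may be used in these definitions.

Suppose that $H$ is normal or compact. Let $\nu$ be the invariant measure on $G/H$, and let $\pi:G\to G/H$ be the projection. Then
$$h_{\mathbf F}(G/H)=\sup_{O}\limsup_n\frac{-\log\nu\{z: s(z)\in O\text{ for all } s\in F_n\}}{|F_n|},\tag{1}$$
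where $O$ ranges over the compact neighbourhoods of the base point.

To see this, fix $U$ and a symmetric $V\in\mathcal N(G)$ with $V^2\subseteq U$. Weil's integration formula gives constants $c,c'>0$ such that $\mu(U\cap\pi^{-1}B)\le c\,\nu(B)$ for all compact $B$, and $\mu(U\cap\pi^{-1}B)\ge c'\nu(B)$ for all compact $B\subseteq\pi V$. Applying these to the sets in (1), with $O=\pi U$ and $O=\pi V$ respectively, proves (1).

In particular, for normal $H$ the quantity $h_{\mathbf F}(G/H)$ is the entropy of the action on the quotient group. In general it is a local entropy at the base point of $G/H$.

**Theorem 2.1.** *Assume that $S$ is not a virtually cyclic group (finite groups count as virtually cyclic), and let $\mathbf F$ be a rooted Følner sequence. Then $h_{\mathbf F}(G)=\underline h_{\mathbf F}(G)$, and this value is the same for all rooted Følner sequences. For every closed invariant subgroup $H$,*
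$$h_{\mathbf F}(G)=h_{\mathbf F}(H)+h_{\mathbf F}(G/H).$$

Theorem A is the case $S=\mathbb N$, $F_n=\{0,\dots,n-1\}$.

Multiplication by $2$ on $\mathbb R$ shows that both hypotheses are needed.

- For $S=\mathbb Z$, the intervals $[0,n]$ and $[-n,0]$ give the different values $\log2$ and $0$.
- For $S=\mathbb N$, the non-rooted Følner sets $[0,n]\cup\{n^2\}$ give $\infty$ on $\mathbb R$, $0$ on $\mathbb Z$, and $\log2$ on $\mathbb R/\mathbb Z$.

For the rest of this section we keep the hypothesis on $S$. A finite cancellative monoid is a group, so $S$ is infinite. Hence $|F_n|\to\infty$, and all the entropies above lie in $[0,\infty]$.

### 2.2. Three facts about Følner sets

The first is an immediate consequence of the Ornstein–Weiss quasi-tiling theorem, in the form proved for cancellative semigroups in [CCK, Theorem 3.8]. For intervals in $\mathbb N$ it is just division with remainder.

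**Lemma 2.2.** *Let $(E_n)$ and $(F_n)$ be Følner sequences, and let $0<\varepsilon\le\frac12$. There is a finite family $\mathcal T$ of terms of $(E_n)$ with the following property. For all large $n$ there are sets $T_jg_j\subseteq F_n$, with $T_j\in\mathcal T$ and $g_j\in F_n$, that cover all but at most $\varepsilon|F_n|$ points of $F_n$ and satisfy $\sum_j|T_j|\le|F_n|/(1-\varepsilon)$.*

**Lemma 2.3.** *Suppose a rooted set $F$ is the union of finitely many tiles $T_jg_j$ with $1\in T_j$. The tiles can be ordered so that, for every $j$, some $s_j\in T_j\cap S^\times$ satisfies*
$$s_jg_j\in\{1\}\cup Z_j\cup\Sigma Z_j,\qquad\text{where } Z_j=\bigcup_{i<j}T_ig_i.$$

*Proof.* Consider the preorder in which $g\preceq g'$ means $g'\in Sg$. Suppose some tiles have been chosen, and let $Z$ be their union. Among the remaining tiles, take one, $Tg$, with $g$ minimal. If $g\in Z$, choose this tile next, with $s=1$.

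Otherwise, let $f$ be the first point outside $Z$ on a path in $F$ from $1$ to $g$. Then $f\in\{1\}\cup\Sigma Z$. Also $f=sg'$ for some remaining tile $T'g'$ and some $s\in T'$. Write $g=rf=rsg'$ with $r\in S$. By minimality, $g'=r'g=r'rsg'$ for some $r'\in S$. Thus $r'rs=1$, so $s$ is a unit. Choose $T'g'$ next. ∎

**Lemma 2.4.** *If $(F_n)$ is a rooted Følner sequence and $\ell:S^\times\to\mathbb R$ is a homomorphism, then $\max_{s\in F_n\cap S^\times}|\ell(s)|=o(|F_n|)$.*

*Proof.* Let $c\ge0$ bound $|\ell|$ on $\Sigma\cap S^\times$. Join $1$ to $s\in F_n\cap S^\times$ by a path in $F_n$ without repetitions. All its vertices and steps are units, so $\ell$ changes by at most $c$ at each step.

Suppose $S$ has a non-unit $\sigma$. Then $\sigma F_n$ contains no unit, and
$$|\ell(s)|\le c\,|F_n\cap S^\times|\le c\,|F_n\setminus\sigma F_n|=o(|F_n|).$$

Now suppose $S$ is a group. The set $\ell^{-1}(-1,1)$ is infinite. Otherwise $\ell$ would have finite kernel and discrete image, and $S$ would be virtually cyclic. Let $B$ be a nonempty finite subset of $\ell^{-1}(-1,1)$.

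Changing the sign of $\ell$ if necessary, assume $\ell(s)\ge0$. For each integer $0\le k\le\ell(s)/(c+2)$, the path has a vertex $g_k$ with $k(c+2)\le\ell(g_k)\le k(c+2)+c$. The sets $Bg_k\subseteq BF_n$ are pairwise disjoint. Hence
$$|\ell(s)|\le(c+2)|BF_n|/|B|.$$
Since $|BF_n|/|F_n|\to1$ and $|B|$ can be arbitrarily large, the lemma follows. ∎

### 2.3. Counting pseudo-orbits

Let $F$ be rooted and $V\in\mathcal N(G)$. A *$V$-pseudo-orbit on $F$* is a map $p:F\to G$ such that $p(1)=1$ and
$$p(\sigma g)\in V\,\sigma(p(g))\qquad\text{whenever }\sigma\in\Sigma\text{ and }g,\sigma g\in F.$$
Two maps $p,q$ are *$U$-close on $Z$* if $p(g)q(g)^{-1}\in U$ for all $g\in Z$. Let $P_G(F,V,U)$ be the least number of classes in a partition of the $V$-pseudo-orbits in which any two members of a class are $U$-close on $F$.

Pseudo-orbits can leave every compact set as $F$ grows. Nevertheless, their number is controlled by the entropy at the identity.

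**Proposition 2.5.** *Let $\mathbf E$ and $\mathbf F$ be rooted Følner sequences, let $U\in\mathcal N(G)$, and let $a>\underline h_{\mathbf E}(G)$ be real. There is $V\in\mathcal N(G)$ such that $P_G(F_n,V,U)\le e^{a|F_n|}$ for all large $n$.*

*Proof.* **Step 1: choice of tiles.** Choose a symmetric $W\in\mathcal N(G)$ with $W^6\subseteq U$. Put
$$K=W\Big(U\cup\bigcup_{\sigma\in\Sigma}\sigma(U)\Big)W,\qquad c=\log\frac{\mu(WK)}{\mu(W)}\ge0.$$
Choose $a'$ with $\underline h_{\mathbf E}(G)<a'<a$. Then choose $0<\varepsilon\le\frac12$ with $a'/(1-\varepsilon)+c\varepsilon\le a$.

A unit $s$ acts as a topological automorphism, so it multiplies $\mu$ by a constant $\Delta(s)$. The map $\log\Delta$ is a homomorphism on $S^\times$. For $s\in T\cap S^\times$ we have $C_{Ts^{-1}}(W)=s(C_T(W))$. By Lemma 2.4 and the choice of $a'$, there is therefore a subsequence of $\mathbf E$ all of whose terms $T$ satisfy
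$$\frac{\mu(WK)}{\mu(C_{Ts^{-1}}(W))}\le e^{a'|T|}\qquad\text{for all }s\in T\cap S^\times.\tag{2}$$
Apply Lemma 2.2 to this subsequence to obtain $\mathcal T$.

**Step 2: choice of $V$.** We claim that if $V\subseteq W$ is small enough, then
$$p(tg)\in W\cdot(ts^{-1})(p(sg))\tag{3}$$
whenever $p$ is a $V$-pseudo-orbit on $F$, $T\in\mathcal T$, $Tg\subseteq F$, $t\in T$ and $s\in T\cap S^\times$.

For each $t\in T$, fix a path in $T$ from $1$ to $t$, with steps $\sigma_1,\dots,\sigma_k$. Following its right translate by $g$ gives $p(tg)\in V_t\cdot t(p(g))$, where $V_1=\{1\}$ and otherwise
$$V_t=V\cdot\sigma_k(V)\cdot(\sigma_k\sigma_{k-1})(V)\cdots(\sigma_k\cdots\sigma_2)(V).$$
Using this for both $t$ and $s$, we get
$$p(tg)\in V_t\cdot\big((ts^{-1})(V_s)\big)^{-1}\cdot(ts^{-1})(p(sg)).$$
Only finitely many continuous endomorphisms occur in the first two factors. Their product therefore lies in $W$ for small $V$, which proves (3).

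**Step 3: counting.** For large $n$, cover $F_n$ by the tiles of Lemma 2.2 and at most $\varepsilon|F_n|$ singleton tiles $\{1\}g$. Note that (3) holds trivially for singleton tiles. Order all the tiles as in Lemma 2.3.

We refine a partition of the $V$-pseudo-orbits one tile at a time, starting from the trivial partition. Suppose that the members of each class are pairwise $U$-close on $Z_j$. Fix a class and a member $q_0$ of it, and put $f=s_jg_j$. Since $f\in\{1\}\cup Z_j\cup\Sigma Z_j$, the definition of $K$ gives
$$p(f)\in Kq_0(f)$$
for every $p$ in the class.

Let $C=C_{T_js_j^{-1}}(W)$, which is a symmetric subset of $W$. Take a maximal family of points $z_i\in Kq_0(f)$ such that the sets $Cz_i$ are pairwise disjoint. By right invariance of $\mu$, this family has at most $\mu(WK)/\mu(C)$ members. By maximality, the sets $C^2z_i$ cover $Kq_0(f)$. Split the class according to the first $i$ for which $p(f)\in C^2z_i$.

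If $p$ and $q$ remain in the same class, then $p(f)q(f)^{-1}\in C^4$. By (3),
$$p(tg_j)\,q(tg_j)^{-1}\in W\,W^4\,W\subseteq U\qquad\text{for all }t\in T_j.$$
So the members of each new class are pairwise $U$-close on $Z_j\cup T_jg_j$.

By (2), a tile from Lemma 2.2 multiplies the number of classes by at most $e^{a'|T_j|}$. A singleton tile multiplies it by at most $e^c$. Hence
$$\log P_G(F_n,V,U)\le\Big(\frac{a'}{1-\varepsilon}+c\varepsilon\Big)|F_n|\le a|F_n|.\qquad∎$$

### 2.4. Proof of Theorem 2.1

**Upper bound.** We show that any two rooted Følner sequences satisfy
$$h_{\mathbf F}(G)\le h_{\mathbf F}(G/H)+\underline h_{\mathbf E}(H).\tag{4}$$
We may assume that $\underline h_{\mathbf E}(H)$ is finite. Fix a real number $a>\underline h_{\mathbf E}(H)$ and $U\in\mathcal N(G)$. Choose a symmetric $W\in\mathcal N(G)$ with $W^3\subseteq U$.

Proposition 2.5, applied to $H$, gives $V'\in\mathcal N(H)$ with $P_H(F_n,V',W\cap H)\le e^{a|F_n|}$ for large $n$. Choose a symmetric $V\in\mathcal N(G)$ such that $V\subseteq W$ and $V\sigma(V)\cap H\subseteq V'$ for all $\sigma\in\Sigma$.

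For $x\in C_{F_n}(V;H)$ and $g\in F_n$, write
$$g(x)=v_x(g)\,p_x(g),\qquad v_x(g)\in V,\quad p_x(g)\in H,$$
taking $v_x(1)=x$ and $p_x(1)=1$. If $g,\sigma g\in F_n$, then
$$p_x(\sigma g)\,\sigma(p_x(g))^{-1}=v_x(\sigma g)^{-1}\sigma(v_x(g))\in V\sigma(V)\cap H\subseteq V'.$$
Thus $p_x$ is a $V'$-pseudo-orbit in $H$. If $p_x$ and $p_y$ are $(W\cap H)$-close on $F_n$, then for all $g\in F_n$,
$$g(xy^{-1})=v_x(g)\,p_x(g)p_y(g)^{-1}\,v_y(g)^{-1}\in W^3\subseteq U.$$
It follows that $C_{F_n}(V;H)$ is covered by at most $e^{a|F_n|}$ right translates of $C_{F_n}(U)$. Therefore
$$-\log\mu(C_{F_n}(U))\le-\log\mu(C_{F_n}(V;H))+a|F_n|$$
for large $n$. This proves (4).

**Independence of the sequence.** Take $H=G$ in (4). Since $C_F(V;G)=V$, we get $h_{\mathbf F}(G)\le\underline h_{\mathbf E}(G)$ for all $\mathbf E$ and $\mathbf F$. This proves the first assertion of the theorem, which then applies to $H$ as well.

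**Lower bound.** Given $U\in\mathcal N(G)$, choose a symmetric $V\in\mathcal N(G)$ with $V^2\subseteq U$. For finite $F\ni1$, consider the compact set
$$\Omega=\{(y,k)\in G\times(V\cap H): yk^{-1}\in C_F(V)\}.$$
By right invariance, its $\mu_G\times\mu_H$ measure is $\mu_G(C_F(V))\,\mu_H(V\cap H)$.

If $(y,k)\in\Omega$, then $y\in C_F(U;H)$. If also $(y,k')\in\Omega$, then
$$k'k^{-1}=(yk'^{-1})^{-1}(yk^{-1})\in C_F(U)\cap H.$$
So each section of $\Omega$ with $y$ fixed lies in a right translate of $C_F(U)\cap H$. Fubini's theorem gives
$$\mu_G(C_F(V))\,\mu_H(V\cap H)\le\mu_G(C_F(U;H))\;\mu_H(C_F(U)\cap H).$$
Take $F=F_n$, apply $-|F_n|^{-1}\log$, and let $n\to\infty$. Both rates arising from the right side increase as $U$ shrinks. We obtain
$$h_{\mathbf F}(G)\ge h_{\mathbf F}(G/H)+\underline h_{\mathbf F}(H).$$
Together with (4) and $\underline h_{\mathbf F}(H)=h_{\mathbf F}(H)$, this proves the theorem. ∎

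## 3. The Bridge Theorem

Let $G$ be an LCA group. We write $G$ and $\widehat G$ additively, and we normalize their Haar measures $\mu$ and $\widehat\mu$ so that Plancherel's theorem holds. For a finite family $\Phi=(\phi_1,\dots,\phi_n)$ of continuous endomorphisms of $G$ with $\phi_1=\mathrm{id}$, put
$$C_\Phi(U)=\bigcap_{i=1}^n\phi_i^{-1}(U),\qquad T_\Phi(K)=\sum_{i=1}^n\widehat\phi_i(K).$$

**Theorem 3.1.** *Let $\varepsilon>0$.*

*(a) For every $U\in\mathcal N(G)$ there is $K\in\mathcal N(\widehat G)$ such that, for all $n$ and all $\Phi$,*
$$\mu(C_\Phi(U))\,\widehat\mu(T_\Phi(K))\ge e^{-\varepsilon n}.$$

*(b) For every $K\in\mathcal N(\widehat G)$ there is $U\in\mathcal N(G)$ such that, for all $n$ and all $\Phi$,*
$$\mu(C_\Phi(U))\,\widehat\mu(T_\Phi(K))\le e^{2\varepsilon n}.$$

*Proof.* Call a probability density $g\in C_0(\widehat G)$ *admissible* if its transform
$$f(x)=\int\chi(x)g(\chi)\,d\widehat\mu(\chi)$$
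is nonnegative and integrable. Then $f$ is continuous and $0\le f\le f(0)=1$.

Let $\xi_1,\dots,\xi_n$ be independent random elements of $\widehat G$ with an admissible density $g$ (we use Radon product measures). Since $\phi_1=\mathrm{id}$, the sum $\sum_i\widehat\phi_i(\xi_i)$ has the continuous density
$$g_\Phi(\chi)=\int g\Big(\chi-\sum_{i\ge2}\widehat\phi_i(\eta_i)\Big)\prod_{i\ge2}g(\eta_i)\,d\widehat\mu(\eta_i).\tag{5}$$
The transform of $g_\Phi$ is $f_\Phi=\prod_i f\circ\phi_i$, and $0\le f_\Phi\le f$. Fourier inversion therefore gives
$$\max_\chi g_\Phi(\chi)=g_\Phi(0)=\int_G\prod_{i=1}^n f(\phi_ix)\,d\mu(x).\tag{6}$$

**(a)** Choose a symmetric $V\in\mathcal N(G)$ with $V+V\subseteq U$. By Plancherel's theorem, $g=|\widehat{1_V}|^2/\mu(V)$ is a probability density. Its transform is $f=1_V*1_V/\mu(V)$, which is nonnegative and vanishes outside $U$. So $g$ is admissible, and (6) gives $g_\Phi\le\mu(C_\Phi(U))$ everywhere.

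Choose $K\in\mathcal N(\widehat G)$ with $\int_Kg\,d\widehat\mu\ge e^{-\varepsilon}$. If every $\xi_i$ lies in $K$, then $\sum_i\widehat\phi_i(\xi_i)$ lies in $T_\Phi(K)$. Hence
$$e^{-\varepsilon n}\le\int_{T_\Phi(K)}g_\Phi\,d\widehat\mu\le\mu(C_\Phi(U))\,\widehat\mu(T_\Phi(K)).$$

**(b)** Enlarging $K$, assume that it is symmetric. Write $mK$ for its $m$-fold sumset. Put $|\chi|=\min\{m\ge0:\chi\in mK\}$, with $|\chi|=\infty$ if there is no such $m$.

By compactness, $K+K\subseteq K+E$ for some finite set $E$. Thus $mK\subseteq K+(m-1)E$, and so $\widehat\mu(mK)\le m^{|E|}\widehat\mu(K)$ for $m\ge1$. It follows that $e^{-\varepsilon|\chi|}$ is integrable. Normalize this function to a probability density $r$, and put $g=r*r$.

The function $r$ is symmetric and lies in $L^1\cap L^2$. So $g\in C_0(\widehat G)$, and its transform $f$ is the square of a real $L^2$ function. Hence $g$ is admissible. Moreover,
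$$g(\chi+\kappa)\ge e^{-\varepsilon}g(\chi)\qquad(\chi\in\widehat G,\ \kappa\in K),$$
because $r$ has this property.

Let $\chi=\sum_i\widehat\phi_i(\kappa_i)$ with all $\kappa_i\in K$. Replacing $\eta_i$ by $\eta_i+\kappa_i$ in (5) gives
$$g_\Phi(\chi)=\int g\Big(\kappa_1-\sum_{i\ge2}\widehat\phi_i(\eta_i)\Big)\prod_{i\ge2}g(\eta_i+\kappa_i)\,d\widehat\mu(\eta_i)\ \ge\ e^{-\varepsilon n}g_\Phi(0).$$
Choose $U\in\mathcal N(G)$ on which $f\ge e^{-\varepsilon}$. By (6), $g_\Phi(0)\ge e^{-\varepsilon n}\mu(C_\Phi(U))$. Consequently,
$$1\ge\int_{T_\Phi(K)}g_\Phi\,d\widehat\mu\ge e^{-2\varepsilon n}\mu(C_\Phi(U))\,\widehat\mu(T_\Phi(K)).\qquad∎$$

**Proof of Theorem B.** Take $\Phi=(\mathrm{id},\phi,\dots,\phi^{n-1})$. Part (a) gives $h_{top}(\phi)\le h_{alg}(\widehat\phi)+\varepsilon$. Part (b) gives $h_{alg}(\widehat\phi)\le h_{top}(\phi)+2\varepsilon$. Since $\varepsilon$ is arbitrary, the two entropies are equal.

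Now let $\alpha$ be a continuous endomorphism of an LCA group $A$, and let $B$ be a closed invariant subgroup. Its annihilator $B^\perp\le\widehat A$ is closed and $\widehat\alpha$-invariant. The standard identifications $\widehat B=\widehat A/B^\perp$ and $\widehat{A/B}=B^\perp$ are equivariant. By the first part and Theorem A,
$$h_{alg}(\alpha)=h_{top}(\widehat\alpha)=h_{top}(\widehat\alpha_{\widehat A/B^\perp})+h_{top}(\widehat\alpha|_{B^\perp})=h_{alg}(\alpha|_B)+h_{alg}(\alpha_{A/B}).\qquad∎$$

The same argument equates the topological entropy of any monoid action on $G$ with the algebraic entropy of the dual action, along any sequence of finite sets containing $1$. Under the hypotheses of Theorem 2.1, it also gives additivity of that algebraic entropy.

## 4. The entropy formula

We need a local volume estimate. Its proof is a standard cone argument.

**Lemma 4.1.** *Let $f$ be a $C^1$ map from a neighbourhood of $0\in\mathbb R^d$ to $\mathbb R^d$, with $f(0)=0$. Let $J=\prod_i\max(1,|\lambda_i|)$, where the $\lambda_i$ are the eigenvalues of $A=Df(0)$. Put $B_n(r)=\{z:|f^kz|\le r\text{ for }0\le k\le n\}$. Then*
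$$\lim_{r\to0}\limsup_n-\tfrac1n\log\operatorname{vol}B_n(r)=\log J.$$

*Proof.* The limit does not depend on the norm. Write $\mathbb R^d=X\oplus Y$, where $X$ and $Y$ are the $A$-invariant subspaces corresponding to $|\lambda|>1$ and $|\lambda|\le1$. Fix a norm on $X$ and a number $\theta>1$ with $|Ax|\ge\theta|x|$.

Let $\eta>0$ be small, so that in particular $\theta-\eta>1+2\eta$. Choose a norm on $Y$ with $|Ay|\le(1+\eta)|y|$, and give $X\oplus Y$ the maximum norm. After modifying $f$ outside a small ball, we may assume that it is defined on $\mathbb R^d$ and that $\|Df-A\|\le\eta$ everywhere. Take $r$ smaller than the radius of that ball.

Every linear map within $\eta$ of $A$ preserves the cone $\{|y|\le|x|\}$ and multiplies $|x|$ by at least $\theta-\eta$ on it. Outside the cone, such a map multiplies $|y|$ by at most $1+2\eta$. The same statements hold for $f$, because $f(z)=\big(\int_0^1Df(\tau z)\,d\tau\big)z$.

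For fixed $y$, let $\Psi(x)$ be the $X$-component of $f^n(x,y)$. By cone invariance, $D\Psi$ is a product of $n$ linear maps of $X$, each within $\eta$ of $A|_X$. In particular $\|(D\Psi)^{-1}\|\le1$, so $\Psi$ is a diffeomorphism of $X$ by Hadamard's global inverse function theorem. Its Jacobian has modulus $J^ne^{O(\eta)n}$, where the implied constant is independent of $\eta$ and $n$. Therefore
$$Z(\rho)=\{(x,y):|y|\le\rho,\ |\mathrm{pr}_Xf^n(x,y)|\le r\}$$
has volume $c\,\rho^{\dim Y}J^{-n}e^{O(\eta)n}$, with $c>0$ independent of $n$ and $\rho$.

We claim that
$$Z\big(r(1+2\eta)^{-n}\big)\subseteq B_n(r)\subseteq Z(r).$$
The second inclusion is clear. For the first, let $z_k=(x_k,y_k)$, $0\le k\le n$, be an orbit starting in the set on the left. Before the orbit enters the cone, $|z_k|=|y_k|\le(1+2\eta)^k|y_0|\le r$. From then on, $|z_k|=|x_k|\le|x_n|\le r$. This proves the claim, and letting $\eta\to0$ proves the lemma. ∎

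**Proof of Theorem C.** A connected locally compact group has a largest compact normal subgroup, and the quotient by that subgroup is a Lie group (see [MZ]). Let $\pi:G_0\to L=G_0/K$ be the projection.

*Compactness of $M$.* Put $K_0=K$ and $K_{n+1}=K\phi(K_n)$. Since $K$ is normal in $G_0$, these are compact subgroups. We have $K_n=K\phi(K)\cdots\phi^n(K)$, and $M$ is the closure of their increasing union.

The closed connected subgroups $L_n=\overline{\pi\phi^n(G_0)}$ of $L$ decrease. By dimension, they equal a fixed group $L_\infty$ for all $n\ge n_0$. For these $n$, the compact group $\pi\phi^n(K)$ is normalized by a dense subgroup of $L_\infty$. It is therefore normal in $L_\infty$, and lies in the largest compact normal subgroup $C$ of $L_\infty$. Hence $\pi(K_n)\subseteq\pi(K_{n_0})C$ for every $n$. Thus $M$ is compact. It is clearly invariant.

*Smoothness.* The homomorphism $(\pi,\pi\phi):G_0\to L\times L$ is proper, so its image $L'$ is a closed connected Lie subgroup. The first projection gives a surjective submersion $L'\to L/\pi(M)=G_0/M$. Its composite with the map induced by $\phi$ is the smooth map given by the second projection. Hence the induced map is smooth.

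*The formula.* Apply Theorem 2.1, with $S=\mathbb N$, to $G_0\le G$, to $M\le G_0$, and to $\operatorname{nub}(\psi)\le G/G_0$. This gives
$$h_{top}(\phi)=h_{top}(\phi|_M)+h_{\mathbf F}(G_0/M)+h_{top}(\psi|_{\operatorname{nub}(\psi)})+h_{\mathbf F}\big((G/G_0)/\operatorname{nub}(\psi)\big).$$
The invariant measure on $G_0/M$ has a smooth positive density. By (1) and Lemma 4.1, the second term is $\sum_{|\lambda_i|>1}\log|\lambda_i|$.

By (1), the last term is the entropy of the map induced on the coset space of the nub, as defined in [GV]. Giordano Bruno and Virili prove that this entropy equals $\log s(\psi)$ for every continuous endomorphism $\psi$ of a totally disconnected locally compact group [GV, (1.2)]. ∎

## 5. Locally finite groups

In this section groups are discrete, so $h_{alg}$ is computed from finite subsets. We use three elementary facts.

- The entropy of a restriction to an invariant subgroup is at most the entropy of the whole map. On an increasing union of invariant subgroups, the entropy is the supremum of the entropies of the restrictions.
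- The shift on $\mathbb F_p^{(\mathbb Z)}$ has entropy $\log p$. If $\psi$ is $\mathbb F_p$-linear and the vectors $\psi^k(v_i)$, for $k\ge0$ and $1\le i\le m$, are linearly independent, then $h_{alg}(\psi)\ge m\log p$.
- Composition with an inner automorphism preserves entropy:
$$\psi(x)=u\phi(x)u^{-1}\quad\Longrightarrow\quad h_{alg}(\psi)=h_{alg}(\phi).\tag{7}$$

The last fact follows from the identity
$$E\,\psi(E)\cdots\psi^{n-1}(E)\cdot u\,\phi(u)\cdots\phi^{n-1}(u)=(Eu)\,\phi(Eu)\cdots\phi^{n-1}(Eu).$$
In both examples, composing with an inner automorphism of $G$ makes the entropy on an abelian normal subgroup infinite.

### 5.1. Proof of Theorem D(1)

We construct a shift-invariant subgroup of $S_3^{\mathbb Z}=\mathbb F_3^{\mathbb Z}\rtimes\{\pm1\}^{\mathbb Z}$, where signs act by pointwise multiplication. The construction is modelled on cocycles over rank-one systems in ergodic theory. Write $(tf)(n)=f(n-1)$ for the shift.

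Put $L_j=10^jj!$ for $j\ge1$. Then $L_j$ divides $L_{j+1}$, and $\sum_{j<l}jL_j<L_l/10$. Define
$$D_m=\Big\{\sum_{j\ge m}a_jL_j:\ a_j\in\{0,\dots,j\},\ \text{almost all }a_j=0\Big\},\qquad D=D_1.$$
The digits $a_j(d)$ of an element $d\in D$ are unique. Let $D_{<l}\subseteq[0,L_l/10)$ consist of those $d\in D$ with $a_j(d)=0$ for all $j\ge l$.

**The normal subgroup.** Let $H\le\mathbb F_3^{\mathbb Z}$ be the span of all translates of all the indicator functions $1_{D_m}$. We have
$$1_{D_m}=\sum_{a=0}^m t^{aL_m}1_{D_{m+1}}.$$
For fixed $m$, the translates of $1_{D_m}$ are linearly independent, since $D_m$ has a least element. So $H$ is an increasing union of copies of $\mathbb F_3^{(\mathbb Z)}$, on each of which $t$ acts as the shift. Thus $h_{alg}(t|_H)=\log3$.

**The quotient.** Put $J(a,b)=-1$ if $a=b\ne0$, and $J(a,b)=1$ otherwise. Define
$$w(d)=\prod_{j\ge1}J\big(a_j(d),a_{j+1}(d)\big)\qquad(d\in D).$$
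For $n\in\mathbb Z$, let $\nu(n)$ be the nearest point of $D$, taking the smaller one in case of a tie. Extend $w$ to $\mathbb Z$ by $w(n)=w(\nu(n))$, and set
$$u(n)=w(n)w(n-1),\qquad Q=\langle t^ku:k\in\mathbb Z\rangle\le\{\pm1\}^{\mathbb Z}.$$
We have $u(n)=1$ for $n\le0$. Also $u$ is not identically $1$, because $w(0)=1$ and $w(L_1+L_2)=-1$. So the translates of $u$ are independent. Hence $Q\cong\mathbb F_2^{(\mathbb Z)}$ and $h_{alg}(t|_Q)=\log2$.

**Claim 1.** *$Q$ preserves $H$.*

Since $tH=H$, it suffices to show that $u\cdot1_{k+D_m}\in H$ for all $k$ and $m$. Choose $l>m$ with $|k|+1<L_l/10$. The set $k+D_m$ is a finite disjoint union of sets
$$k+e+aL_l+D_{l+1},\qquad e\in D_m\cap D_{<l},\quad 0\le a\le l.$$
It is enough to show that $u$ is constant on each of them.

Let $n\in\{k+e,\,k+e-1\}$, so that $|n|<L_l/5$. Let $d\in aL_l+D_{l+1}$. Every point of $D$ outside $d+D_{<l}$ is at distance more than $7L_l/10$ from $n+d$, while $d$ is at distance less than $L_l/5$. The same holds with $0$ in place of $d$. Hence $\nu(n)\in D_{<l}$ and $\nu(n+d)=\nu(n)+d$. It follows that
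$$w(n+d)=w(n)\,J\big(a_{l-1}(\nu(n)),a\big)\,w(d).$$
Multiply these identities for the two values of $n$. Since $w(d)^2=1$, the product $u(k+e+d)$ does not depend on $d$. This proves Claim 1.

Thus $G=H\rtimes Q$ is a countable metabelian group of exponent $6$, and in particular it is locally finite. The shift defines an automorphism $\phi$ of $G$ with the required entropies on $H$ and $G/H$.

Define $\psi(x)=u\phi(x)u^{-1}$. For $f\in H$,
$$\psi(f)=u\cdot tf=w\cdot t(wf).$$
So multiplication by $w$ conjugates $\psi|_H$ to the shift on $wH$. The space $wH$ contains the functions
$$g_{m,a}=w\cdot1_{aL_m+D_{m+1}}\qquad(0\le a\le m).$$

**Claim 2.** *For every $m\ge1$, the functions $g_{m,0},\dots,g_{m,m}$ are linearly independent over $\mathbb F_3[t]$.*

The definition of $w$ gives
$$g_{l,a}=t^{aL_l}\sum_{b=0}^{l+1}J(a,b)\,g_{l+1,b}.\tag{8}$$
Consider the matrix $(J(a,b))$ with $0\le a\le l$ and $0\le b\le l+1$. Its row $0$ consists of ones, and each row $a\ge1$ differs from row $0$ only in column $a$. Its rows are therefore independent over $\mathbb F_3$, and hence over $\mathbb F_3(t)$.

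Suppose $\sum_aP_{m,a}\,g_{m,a}=0$, where the polynomials $P_{m,a}$ have degree at most $N$ and are not all zero. Define recursively
$$P_{l+1,b}=\sum_{a=0}^lJ(a,b)\,t^{aL_l}P_{l,a}.$$
By (8), $\sum_aP_{l,a}\,g_{l,a}=0$ for every $l\ge m$. By the independence of the rows, the $P_{l,a}$ are not all zero. Their degrees are at most $N+\sum_{j<l}jL_j$, which is less than $L_l$ for large $l$.

But the functions $t^kg_{l,a}$, for $0\le k<L_l$ and $0\le a\le l$, have pairwise disjoint nonempty supports. This contradiction proves Claim 2.

By (7) and Claim 2,
$$h_{alg}(\phi)=h_{alg}(\psi)\ge h_{alg}(\psi|_H)\ge(m+1)\log3$$
for every $m$. Hence $h_{alg}(\phi)=\infty$. ∎

### 5.2. Proof of Theorem D(2)

Let $B$ be the $\mathbb F_p$-vector space with basis $e_{m,i}$, where $m\ge1$ and $i\in\mathbb Z/2m\mathbb Z$. Call $m$ the *level* of $e_{m,i}$. Define linear maps $t$ and $N$ by
$$te_{m,i}=e_{m,i+1},\qquad Ne_{m,m}=e_{m+1,0},\qquad Ne_{m,i}=0\quad(i\ne m).$$
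They belong to the algebra of matrices with finitely many nonzero entries in each row and each column. Let $I$ be the ideal of this algebra consisting of the matrices with finitely many nonzero entries in total.

The map $N_k=t^kNt^{-k}$ sends $e_{m,m+k}$ to $e_{m+1,k}$ and kills the other basis vectors. Hence $N_jN_k$ vanishes on level $m$ unless $k-j\equiv m+1\pmod{2m+2}$. That congruence forces $|k-j|\ge m+1$. It follows that $N_k^2=0$ and $N_jN_k\in I$.

Since each $N_k$ raises the level, every product of $2r+2$ of the maps $N_k$ with $|k|\le r$ is zero. Thus any finitely many $N_k$ generate a finite nilpotent algebra. Consequently
$$Q=\langle1+N_k:k\in\mathbb Z\rangle$$
is a locally finite $p$-group.

Put $Q_0=Q\cap(1+I)$. Modulo $I$, the elements of $Q$ are the sums $1+\sum_kc_kN_k$, and they multiply by adding coefficients. The $N_k$ are linearly independent modulo $I$, because on high levels they have distinct nonzero entries. Therefore $Q/Q_0\cong\mathbb F_p^{(\mathbb Z)}$, and conjugation by $t$ induces the shift on this group.

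Let $Q$ and $t$ act diagonally on the direct sum $B^{(\mathbb N)}$. Define
$$G=B^{(\mathbb N)}\rtimes Q,\qquad H=B^{(\mathbb N)}\rtimes Q_0,\qquad\phi(b,q)=(tb,\,tqt^{-1}).$$
Then $G$ is a countable locally finite $p$-group, and $h_{alg}(\phi_{G/H})=\log p$. Every element of $H$ has a finite $\phi$-orbit. So every finite subset of $H$ lies in a finite invariant subgroup, and $h_{alg}(\phi|_H)=0$.

Finally, take $u=1+N$ in (7). The resulting automorphism $\psi$ acts on each copy of $B$ as $(1+N)t$. Order the basis of $B$ lexicographically by $(m,i)$, with $0\le i<2m$.

Suppose the largest basis vector occurring in $v\in B$ is $e_{m,i}$, with $i<m$. Then the largest one occurring in $\psi(v)$ is $e_{m,i+1}$ if $i+1<m$, and $e_{m+1,0}$ if $i+1=m$. By induction, the vectors $\psi^k(e_{1,0})$, $k\ge0$, have strictly increasing leading terms, so they are linearly independent. Since there are infinitely many copies of $B$, we conclude that $h_{alg}(\phi)=h_{alg}(\psi)=\infty$. ∎
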